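\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{algo}{Algorithm}

\newcommand{\ueq}{=^{?}}
\newcommand{\aeq}{=^{\downarrow}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\E}{\mathcal{E}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\pre}{pre}
\DeclareMathOperator{\pc}{piece}
\DeclareMathOperator{\per}{per}
\newcommand{\op}[1]{\textnormal{\textsc{#1}}}

\begin{document}

\title[One-Sided Distributivity in Nearly Quadratic Time]{Unification Modulo One-Sided Distributivity\\ in Nearly Quadratic Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
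Marshall, Meadows and Narendran proved that elementary unification modulo one-sided distributivity is decidable in polynomial time. Their bound is $\Oh(n^{16})$, and they asked whether the asymmetric problem is polynomial as well. We give a deterministic algorithm that uses $\Oh(n^2\log^6 n)$ operations on integers of $\Oh(n)$ bits. It allows arbitrary free function symbols and returns a compressed most general unifier. Up to the logarithmic factor, this matches the best deterministic bound known for testing equality of two grammar-compressed words, which we show to be a special case. The main tool is a data structure that unifies compressed words online. Lastly, we solve the asymmetric problem within the same bound, which answers the open question.
\end{abstract}

\maketitle

\section{Introduction}

The theory of one-sided distributivity consists of the single axiom
\[ X\times(Y+Z)=X\times Y+X\times Z. \]
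It describes an operator that is a homomorphism for every value of its first argument, as encryption is in some cryptographic protocols. Tid\'en and Arnborg~\cite{TA} gave a unification algorithm for this theory, which was later found to take exponential time~\cite{NMM}. Marshall, Meadows and Narendran~\cite{MMN}, extending~\cite{MN}, obtained a polynomial algorithm for elementary unification by compressing long products with straight-line programs (SLPs). Their bound is $\Oh(n^4P_{slp}(n^4))$, where $P_{slp}$ bounds the cost of one operation on SLPs. With the cubic subroutines~\cite{Lif} that they suggest, this is $\Oh(n^{16})$. Faster subroutines~\cite{Jez} lower the exponent, but even linear ones would leave it at $8$. We know of no later improvement.

In this paper we bring the exponent down to $2$. Our algorithm is deterministic and performs $\Oh(n^2\log^6n)$ operations on integers of $\Oh(n)$ bits, so its bit complexity is $n^3\log^{\Oh(1)}n$. It solves \emph{general} unification, where free constants and free function symbols may occur. Equality of SLP-compressed words reduces in linear time to the elementary problem. A smaller exponent would therefore improve on the quadratic worst-case bound of Je\.z~\cite{Jez} for that problem.

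Asymmetric unification~\cite{Erb} asks in addition that the right-hand sides remain irreducible. An exponential algorithm for one-sided distributivity is presented in~\cite{MMN}, and a polynomial one is posed there as an open problem. We solve the asymmetric problem in the same time as the symmetric one.

\section{Paper Outline}

\begin{itemize}
\item Section~\ref{sec:prelim} fixes the notation and the machine model.
\item Section~\ref{sec:earlier} recalls the earlier algorithms and gives the reduction from compressed equality.
\item Section~\ref{sec:store} treats a subproblem: given equations between compressed words, find the letters that have to be identified. Algorithm~\ref{alg:store} handles $m$ operations on words of length at most $N$ in time $\Oh(m\log N\log^6m)$.
\item Section~\ref{sec:general} contains the main result, Theorem~\ref{thm:main}. Algorithm~\ref{alg:main} solves a unification problem with only $\Oh(n)$ such operations.
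\item Section~\ref{sec:asym} treats asymmetric unification.
\end{itemize}

\section{Preliminaries and General Results}\label{sec:prelim}

Our terminology follows~\cite{BS}, and $\Delta$ denotes one-sided distributivity. The signature contains $+$, $\times$ and any number of free symbols. We call $+$ and the free symbols \emph{constructors}. A system $S$ is in \emph{standard form} if each equation is
\[ X\ueq Y,\qquad X\ueq A\times Y\qquad\text{or}\qquad X\ueq g(X_1,\dots,X_r), \]
where capital letters are variables, $g$ is a constructor and $r\ge0$. A variable $A$ that occurs as a left argument of $\times$ is a \emph{label}. The \emph{size} $n$ of $S$ is its number of symbol occurrences. Naming the subterms puts any problem in standard form with a linear increase in size, even if its terms are given as a dag.

Time is measured on a RAM with unit-cost comparison, addition, subtraction, multiplication and division of $\Oh(n)$-bit integers. Thus the length of a compressed word fits in a register, as is also assumed for the main bound of~\cite{Jez}. Logarithms are binary.

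The rule $X\times(Y+Z)\to X\times Y+X\times Z$ is terminating and has no proper critical pairs. So every term $t$ has a unique normal form $t{\downarrow}$. Let $\T$ be the algebra of terms modulo $\Delta$. We identify its elements with normal forms, and write $|t|$ for the size of the normal form. A \emph{sum} is an element with root symbol $+$. For a word $u=a_1\cdots a_j$ over the alphabet $\T$, put $u\cdot t=a_1\times(\cdots\times(a_j\times t))$.

\begin{lemma}\label{lem:terms}
The following hold in $\T$.
\begin{enumerate}
\item Constructors are injective and have disjoint ranges. A product $a\times t$ is a sum if and only if $t$ is, and it is never in the range of a free symbol.
\item The result of any operation is larger than each of its arguments.
\item Every $t$ can be written in exactly one way as $\omega(t)\cdot\kappa(t)$, where $\omega(t)$ is a word and $\kappa(t)$ is not equal to a product.
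\item If $t=g(t_1,\dots,t_r)$ for a constructor $g$, then $\kappa(t)=g(k_1,\dots,k_r)$, where $\omega(t_i)=\omega(t)\omega(k_i)$ and $\kappa(t_i)=\kappa(k_i)$. If $g$ is free, then $\omega(t)$ is empty.
\end{enumerate}
\end{lemma}

\begin{proof}
A constructor applied to normal forms gives a normal form. The normal form of $a\times t$ arises from $t$ by replacing each maximal subterm $t'$ that is not a sum by $a\times t'$. This gives (1) and (2). It also shows that $a\times t$ determines $a$ and $t$, and (3) follows by induction on size. Part (4) is immediate from (1) when $g$ is free. When $g$ is $+$, part (1) gives $\kappa(t)=k_1+k_2$. Then $t_i=\omega(t)\cdot k_i$, and we apply (3).
\end{proof}

The theorem of Fine and Wilf~\cite{FW} implies that a word of length at least $p+q$ with periods $p$ and $q$ has period $\gcd(p,q)$. We use it as follows.

\begin{lemma}\label{lem:period}
Let the word $x$ have a period at most $p$, and let $y$ be a factor of $x$ with $|y|\ge2p$. Then $x$ and $y$ have the same least period, and it divides each of their periods that is at most $p$.
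\end{lemma}

\begin{proof}
Let $\pi$ be the least period of $y$. By Fine and Wilf, $\pi$ divides every period $q\le p$ of $y$, hence every period $q\le p$ of $x$. Since $y$ contains $q$ consecutive letters of $x$, the word $x$ has period $\pi$ too.
\end{proof}

\section{The Earlier Algorithms and Compressed Equality}\label{sec:earlier}

\subsection{The Earlier Algorithms}
The algorithm of~\cite{TA} pushes products through sums one factor at a time. The algorithm of~\cite{MMN} groups the variables into classes, orders the classes, and pushes a whole compressed word of labels from one class to the next. We keep the classes, their order, and the view of products as words, which also appears in~\cite{SS}.

The expensive event in~\cite{MMN} is the identification of two labels. Labels stand for terms, so this event can merge classes, lengthen words and force further identifications. The algorithm then discards its compressed words and starts again. We will keep all the work done on words.

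\subsection{Compressed Equality as a Special Case}
An SLP is an acyclic context-free grammar with one production for each nonterminal $Q$, of the form $Q\to Q'Q''$ or $Q\to C$ with $C$ a terminal. Each $Q$ generates a single word $u_Q$.

\begin{theorem}\label{thm:slp}
Equality of the words generated by two SLPs over $\{A,B\}$ reduces in linear time to elementary $\Delta$-unification.
\end{theorem}

\begin{proof}
Assume that the SLPs have disjoint sets of nonterminals, all reachable. Regard $A$ and $B$ as variables, and take variables $X,Y$ and $X_Q,Y_Q,Z_Q$ for every $Q$. We attach a pair of variables to each use of a nonterminal. Both start symbols get $(X,Y)$. In $Q\to Q'Q''$, the use of $Q'$ gets $(X_Q,Z_Q)$ and that of $Q''$ gets $(Z_Q,Y_Q)$. The equations are $B\ueq A+A$, then $X_Q\ueq C\times Y_Q$ for each production $Q\to C$, and finally
\[ X_Q\ueq X^1+(\cdots+X^r),\qquad Y_Q\ueq Y^1+(\cdots+Y^r) \]
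for each $Q$, where $(X^1,Y^1),\dots,(X^r,Y^r)$ are the pairs attached to its uses.

Let $\theta$ be a unifier. By distributivity and Lemma~\ref{lem:terms}(1), the relation $X_Q\theta=u_Q\theta\cdot Y_Q\theta$ implies $X^j\theta=u_Q\theta\cdot Y^j\theta$ for all $j$. Bottom-up induction gives these relations for every $Q$. So the two generated words $u,v$ satisfy $u\theta\cdot Y\theta=v\theta\cdot Y\theta$. Lemma~\ref{lem:terms}(3) gives $u\theta=v\theta$, and $u=v$ because $A\theta\ne B\theta$.

Conversely, let $u=v$. Put $B=A+A$ and $X=u\cdot Y$, and work top-down. Once all uses of $Q$ satisfy $X^j=u_Q\cdot Y^j$, define $X_Q$ and $Y_Q$ by their sums. Then $X_Q=u_Q\cdot Y_Q$. If $Q\to Q'Q''$, put $Z_Q=u_{Q''}\cdot Y_Q$ and continue. This yields a unifier.
\end{proof}

\section{Unification of Compressed Words}\label{sec:store}

A \emph{store} holds a growing collection of words. A factor of a stored word is given by a \emph{handle}, which consists of the word's name and an interval. There are three operations:
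\begin{itemize}
\item $\op{Letter}(A)$ stores the one-letter word $A$.
\item $\op{Concat}(u,v)$ stores the concatenation of the factors $u$ and $v$.
\item $\op{Equate}(u,v)$ declares two factors of the same length to be equal.
\end{itemize}
Operations on empty factors are trivial, and we ignore them. A map $h$ on letters, applied to words letter by letter, is \emph{admissible} if $h(u)=h(v)$ for all pairs equated so far. We write $x\approx y$, for letters or words, if $h(x)=h(y)$ for every admissible $h$. The task is to maintain $\approx$ on letters in a union--find structure, reporting a pair of letters for each union. We are given a bound $m$ on the number of operations and a bound $N$ on the lengths, with $2\le N\le2^m$. We may assume that $m$ exceeds any fixed constant.

We break equations into pieces at scales $2^k$, and at each scale we discard the pieces that follow from others. For uncompressed words, Gawrychowski et al.~\cite{GKRRW} do this with spanning forests. Splitting equations and pruning them by periodicity goes back to Plandowski~\cite{Pla}, and our representation of words is a variant of block trees~\cite{BT}. Kociumaka, Nogler and Wellnitz~\cite{KNW} solve arbitrary systems of $m$ substring equations offline in time $\Oh(m^2\log^7N)$. We need an online method that is nearly linear in $m$ and linear in $\log N$.

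Our pieces are aligned only approximately, and the misalignment grows along a chain of deductions. The chains must therefore be short, so we use a sparse subgraph with short detours in place of a spanning forest.

\subsection{Sparse Subgraphs}
An arc of weight $\delta$ may be traversed backwards with weight $-\delta$. Loops and parallel arcs are allowed. The next construction is a simple case of the hierarchies of Andoni, Stein and Zhong~\cite{ASZ} and of Forster, Nazari and Probst Gutenberg~\cite{FNP}.

\begin{lemma}\label{lem:spanner}
There is a deterministic procedure that receives weighted arcs on at most $M$ vertices, one at a time. It either \emph{keeps} the arc, or \emph{drops} it and returns the weight of a walk from its tail to its head that consists of at most $2(1+\log M)^{\log5}$ kept arcs. It keeps $\Oh(M\log\log M)$ arcs and takes $\Oh(\log M\log\log M)$ amortized time per arc.
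\end{lemma}

\begin{proof}
There are stages $j=0,1,\dots$, each with its own vertices and recorded arcs. Stage $0$ has the given vertices. A vertex $v$ of stage $j$ may become \emph{settled}. It then has a \emph{center} $z(v)$, reached by a fixed walk of at most two arcs recorded at stage $j$. The centers are the vertices of stage $j+1$. An input arc enters stage $0$. At stage $j$, an arc from $u$ to $v$ is treated as follows.
\begin{enumerate}
\item If $u$ and $v$ are settled, extend the arc by their walks to an arc from $z(u)$ to $z(v)$, and pass it to stage $j+1$.
\item Otherwise, if an arc recorded at this stage joins $u$ and $v$, drop the input arc.
\item Otherwise, record the arc and keep the input arc. Choose an unsettled endpoint, say $u$, and add $v$ to a list belonging to $u$. When the list reaches $d_j=2^{2^j}$ entries, settle $u$. If some entry is owned by a center $z$, put $z(u)=z$. If not, make $u$ a center, with $z(u)=u$, that owns all the entries.
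\end{enumerate}
The entries of a list are distinct, and centers own disjoint sets. By induction, stage $j$ has at most $M/(d_0\cdots d_{j-1})=2M/d_j$ vertices. It therefore records at most $2M$ arcs, and it is empty unless $j\le\log(1+\log M)$.

An arc at stage $j$ represents a walk $\alpha a\beta$ of at most $5^j$ input arcs, where $a$ is the arc being treated and all the others are kept. In case (2), let $\gamma$ be the walk represented by the recorded arc, directed from $u$ to $v$. Then $\alpha^{-1}\gamma\beta^{-1}$ is the required walk. Only weights need to be stored, and each stage uses a balanced search tree.
\end{proof}

Let $D$ be the bound on the length of these walks for $M=m^2$, rounded up, and put
\[ P=2D+2=\Oh(\log^{2.33}m). \]

\subsection{Data Structures}
The positions of a stored word $T$ are $0,\dots,|T|-1$. For other integers $i$, put $T(i)=\#$, a symbol that is not a letter. The \emph{levels} are $k=0,\dots,\lceil\log N\rceil$.

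\begin{definition}
A \emph{block} of level $k$ is a pair $b=(T,x)$, where $x$ is a position of $T$. Its \emph{content} is given by $b(i)=T(x+i)$ for $|i|\le16P2^k$. The block \emph{occurs} at a position $q$ of $T'$ if $T'(q+i)=b(i)$ for all these $i$. A \emph{$k$-net} for an interval $I$ of positions is a sorted list of occurrences $(q,b)$ of level-$k$ blocks such that every position in $I$ is within $2^k$ of some $q$.
\end{definition}

We always remove superfluous entries from a net. This leaves $\Oh(1+|I|/2^k)$ entries, all within $2^k$ of $I$. The store keeps a set of blocks with the following properties.
\begin{itemize}
\item Each stored word $T$ has the block $(T,0)$ at the top level.
\item A block of level $0$ holds its content explicitly.
\item A block $(T,x)$ of level $k\ge1$ holds a \emph{table}. This is a $(k-1)$-net for the positions of $T$ within $4P2^k$ of $x$, written relative to $x$.
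\end{itemize}
Since $4P2^k+2^{k-1}+16P2^{k-1}\le16P2^k$, the contents of the blocks in the table of $b$ lie inside the content of $b$. So the table is valid at every occurrence of $b$. Substituting tables turns a $k$-net for an interval into a $(k-1)$-net for it.

To \emph{locate} a position $x$ of a stored word is to compute, for every $k$, a $k$-net for the positions within $50P2^k$ of $x$. We do this from the top level down, substituting and pruning, in time $\Oh(P^2\log m)$ per level.

\begin{lemma}\label{lem:concat}
\op{Letter} and \op{Concat} can be performed with $\Oh(P)$ new blocks and $\Oh(P^2\log m)$ time per level.
\end{lemma}

\begin{proof}
A one-letter word needs one block per level. For $T=uv$, call $0$, $|u|$ and $|T|$ the boundaries. At level $k$, create a block at every position of $T$ that is a multiple of $2^k$ and is within $17P2^k$ of a boundary. Locate both ends of $u$ and of $v$ in the words from which they are taken.

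The tables of the new blocks of level $k+1$ require $k$-nets for the positions $x$ within $42P2^k$ of a boundary. If $x$ is within $(16P+1)2^k$ of a boundary, there is a new block within $2^k$ of $x$. Otherwise, the located nets give an occurrence within $2^k$ of the position from which $x$ was copied. Its whole content lies inside $u$ or $v$, so it is also an occurrence in $T$. The contents of the new blocks of level $0$ are read from the located $0$-nets.
\end{proof}

Each level thus has $\Oh(mP)\le m^2$ blocks. For each level we run the procedure of Lemma~\ref{lem:spanner} with these blocks as vertices.

\subsection{Algorithm Presentation}
Let $b,b'$ be blocks of the same level. The triple $(b,b',\delta)$ \emph{holds to radius $\rho$} under $h$ if, for all $|i|\le\rho$, the symbols $b(i)$ and $b'(i+\delta)$ are letters with the same image under $h$. Likewise, positions $x$ of $T$ and $x'$ of $T'$ \emph{agree to radius $\rho$} if this is true of $T(x+i)$ and $T'(x'+i)$.

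To \emph{issue} a level-$k$ assertion for $x$ and $x'$, take from $k$-nets occurrences $(q,b)$ and $(q',b')$ within $2^k$ of $x$ and $x'$. The \emph{assertion} is the triple $(b,b',\delta)$ with $\delta=(x'-q')-(x-q)$, and it is put on a work list. Note that $|\delta|\le2\cdot2^k$. The following facts are immediate, for any $h$.
\begin{itemize}
\item[(A1)] If $x,x'$ agree to radius $(12P+1)2^k$, the assertion holds to radius $12P2^k$.
\item[(A2)] If the assertion holds to radius $2\cdot2^k$, then $x,x'$ agree to radius $2^k$.
\item[(A3)] View assertions as weighted arcs. Suppose a walk from $b$ to $b'$ of weight $\delta^*$ consists of at most $D$ level-$k$ assertions, each holding to radius $\rho$. Then $|\delta^*|\le(P-2)2^k$, and $(b,b',\delta^*)$ holds to radius $\rho-P2^k$.
\end{itemize}

A block $b$ may carry a number $\per(b)$, initially undefined. If $b$ has level $k\ge1$, fix a block $b^-$ that occurs in its table within $2^{k-1}$ of index $0$. The block $b$ may become \emph{linked} to $b^-$. The \emph{root} of $b$ is the block reached by following links as far as possible.

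\begin{algo}[Unification of compressed words]\label{alg:store}\leavevmode

\smallskip\noindent$\op{Equate}(u,v)$. For $0\le x<|u|$, let $d(x)=\min(x,|u|-1-x)$.
\begin{enumerate}
\item Locate both ends of $u$ and of $v$. Unite the letters $u(x)$ and $v(x)$ whenever $d(x)<12P+2$.
\item For each level $k$ and each multiple $x$ of $2^k$ with $(12P+1)2^k\le d(x)\le(24P+5)2^k$, issue a level-$k$ assertion for offset $x$ of $u$ and offset $x$ of $v$.
\item While the work list is not empty, remove an assertion $(b,b',\delta)$ and give it to the procedure of Lemma~\ref{lem:spanner} for its level. If it is kept, call $\op{Enforce}(b,b',\delta)$. If it is dropped and the returned weight $\delta^*$ differs from $\delta$, call $\op{Period}(b',|\delta-\delta^*|)$.
\end{enumerate}

\smallskip\noindent$\op{Enforce}(b,b',\delta)$, for blocks of level $k$ and $|\delta|\le P2^k$.
\begin{enumerate}
\item If $k=0$, unite $b(i)$ and $b'(i+\delta)$ for all $|i|\le2P$.
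\item If $k\ge1$, then for each multiple $x$ of $2^{k-1}$ with $|x|\le2P2^k$, use the tables to issue a level-$(k-1)$ assertion for index $x$ of $b$ and index $x+\delta$ of $b'$.
\end{enumerate}

\smallskip\noindent$\op{Period}(b,p)$, for a block of level $k$ and $0<p\le P2^k$. Let $r$ be the root of $b$.
\begin{enumerate}
\item If $\per(r)$ is undefined, set it to $p$, call $\op{Enforce}(r,r,p)$ and return.
\item Let $p'$ be the distance from $p$ to the nearest multiple of $\per(r)$. If $p'=0$, return.
\item If $r$ has level $0$, set $\per(r)$ to $p'$ and call $\op{Enforce}(r,r,p')$. Otherwise link $r$ to $r^-$ and call $\op{Period}(r^-,p')$.
\end{enumerate}
\end{algo}

A block is linked only when its $\per$ is defined, and the call that follows ensures that $\per$ is defined at the other end of the link. Hence step (1) of \op{Period} applies only when $r=b$. Also $p'\le\per(r)/2$. It follows that all calls respect the stated bounds on $p$ and $\delta$, and that $\per(r)\le P2^k$ at level $k$.

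\subsection{Correctness}
For a block $b$ of level $k$ and $c\in\{2,10\}$, let $b[c]$ be the part of its content with indices $|i|\le cP2^k$. Then $b^-[c]$ is a factor of $b[c]$ of length more than $2P2^k$. So Lemma~\ref{lem:period} applies to their images under a map $h$ whenever $h(b[c])$ has a period at most $P2^k$.

\begin{lemma}\label{lem:storesound}
Under every admissible $h$, the following hold at each level $k$.
\begin{enumerate}
\item Every assertion holds to radius $12P2^k$.
\item In every call $\op{Period}(b,p)$, the word $b[10]$ consists of letters and $h(b[10])$ has period $p$.
\item Every triple passed to \op{Enforce} holds to radius $9P2^k$.
\end{enumerate}
In particular, the algorithm unites only letters with the same image under $h$.
\end{lemma}

\begin{proof}
We use induction on the execution. The assertions issued by \op{Equate} satisfy (1) by (A1). So do those issued by \op{Enforce}, by (3) and the inequality $2P2^k+(12P+1)2^{k-1}\le9P2^k$. A kept assertion satisfies (3) by (1).

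Suppose $(b,b',\delta)$ is dropped. By (1), $b'[10]$ consists of letters. By (A3), $(b,b',\delta^*)$ holds to radius $11P2^k$. Let $j$ and $j'=j+\delta-\delta^*$ be indices of $b'[10]$, and put $i=j-\delta^*$. Then $|i|\le11P2^k$, so $h(b'(j))=h(b(i))=h(b'(j'))$. This proves (2) for the resulting call.

It remains to examine the calls made by $\op{Period}(b,p)$. A period $q\le P2^k$ of $h(r[10])$, where $r$ has level $k$, makes $(r,r,q)$ hold to radius $9P2^k$. This settles step (1). For step (3), include in the induction hypothesis that every value assigned to $\per(a)$, for any block $a$, is a period of $h(a[10])$. By Lemma~\ref{lem:period}, the words $h(a[10])$ then have the same least period $\pi$ for all $a$ on the path from $b$ to $r$, and for $a=r^-$ if it exists. Moreover $\pi$ divides $p$ and $\per(r)$, hence $p'$. So $p'$ is a period of these words, as required.
\end{proof}

A constant map is admissible. So the lemma also shows that the indices used by \op{Enforce} carry letters, and hence are covered by the tables.

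\begin{lemma}\label{lem:storecomplete}
At the end of each operation, the map $h$ that sends a letter to its union--find class is admissible.
\end{lemma}

\begin{proof}
We prove three claims under $h$, for all calls and assertions so far, by induction on the level $k$.
\begin{enumerate}
\item[(a)] Every triple passed to \op{Enforce} holds to radius $2P2^k$.
\item[(b)] For every call $\op{Period}(b,p)$, the word $h(b[2])$ has period $p$.
\item[(c)] Every assertion holds to radius $2\cdot2^k$.
\end{enumerate}
Claim (a) is clear for $k=0$. For $k\ge1$ it follows from (c) at level $k-1$ and (A2).

Claim (b) follows from (a) if the call returns in step (1). Otherwise, (a) shows that every value ever assigned to $\per(a)$, for a block $a$ of level at most $k$, is a period of $h(a[2])$. By Lemma~\ref{lem:period}, these words have the same least period $\pi$ along the path from $b$ to $r$, and at $r^-$ if it exists. Also $\pi$ divides the value $\per(r)$ used in step (2). If $p'\ne0$, then $\pi$ divides $p'$: use (a) when $r$ has level $0$, and (b) for the call $\op{Period}(r^-,p')$ otherwise. Hence $\pi$ divides $p$.

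Claim (c) follows from (a) for a kept assertion. Suppose $(b,b',\delta)$ is dropped, and let $|i|\le2\cdot2^k$. By (a) and (A3), $h(b(i))=h(b'(i+\delta^*))$. Both $i+\delta^*$ and $i+\delta$ are indices of $b'[2]$. Either they are equal, or (b) gives $h(b'(i+\delta^*))=h(b'(i+\delta))$.

Now consider $\op{Equate}(u,v)$ and an offset $y$. If $d(y)<12P+2$, the letters $u(y)$ and $v(y)$ were united. Otherwise choose $k$ with $(12P+2)2^k\le d(y)<(24P+4)2^k$. An assertion was issued at $2^k\lfloor y/2^k\rfloor$. By (c) and (A2), $h(u(y))=h(v(y))$.
\end{proof}

\subsection{Complexity}

\begin{theorem}\label{thm:store}
The store maintains $\approx$ under $m$ operations, deterministically and online, in total time $\Oh(m\log N\log^6m)$. It uses integers of $\Oh(\log N+\log m)$ bits.
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:storesound} and~\ref{lem:storecomplete}, the computed equivalence is $\approx$.

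Each level has $\Oh(mP)$ blocks and therefore keeps $\Oh(mP\log\log m)$ assertions. \op{Period} calls \op{Enforce} at most once for each block of positive level. It does so at most $1+\log P$ times for each block of level $0$, because $\per$ is at least halved each time. So there are $\Oh(mP\log\log m)$ calls of \op{Enforce} per level. Each of these issues $\Oh(P)$ assertions or unions, and each \op{Equate} issues $\Oh(P)$ per level directly. This gives $\Oh(mP^2\log\log m)$ assertions and unions per level.

\op{Period} is called at most once per assertion and once per link. Roots are found with path compression on a separate copy of the links, in $\Oh(\log m)$ amortized time~\cite{TvL}. With Lemmas~\ref{lem:spanner} and~\ref{lem:concat}, the total time is $\Oh(\log N\cdot mP^2\log m\,(\log\log m)^2)$. Finally, $P^2=\Oh(\log^{4.66}m)$.
\end{proof}

\section{General Algorithm}\label{sec:general}

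\subsubsection*{Section Summary}
\begin{itemize}
\item Section~\ref{sec:ds} turns $S$ into a system of word equations with a candidate solution.
\item Section~\ref{sec:fail} relates this candidate to the unifiers of $S$.
\item Section~\ref{sec:cuts} determines what survives when labels are identified.
\item Sections~\ref{sec:alg} to~\ref{sec:complexity} present and analyze the algorithm.
\end{itemize}

\subsection{Data Structures}\label{sec:ds}

\begin{definition}
Let $\sim$ be the least equivalence on the variables of $S$ such that:
\begin{itemize}
\item $X\sim Y$ for each equation $X\ueq Y$ or $X\ueq A\times Y$;
\item if $X\ueq g(X_1,\dots,X_r)$ and $Y\ueq g(Y_1,\dots,Y_r)$ are constructor equations and $X\sim Y$, then $X_i\sim Y_i$ for all $i$.
\end{itemize}
A \emph{class} is an equivalence class of $\sim$. A constructor equation \emph{belongs} to the class of its left side. This class is a \emph{parent} of the classes of its arguments. The \emph{class graph} has an edge from each parent to each of its children.
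\end{definition}

The classes can be computed in time $\Oh(n\log n)$ by the union--find method for syntactic unification~\cite{BS}. There are four error conditions. The first two are:
\begin{itemize}
\item[(E1)] Equations with different constructors belong to the same class.
\item[(E2)] The class graph has a cycle.
\end{itemize}
Assume that neither occurs. Let $e_K$ be the first constructor equation, in input order, that belongs to $K$, if there is one.

\begin{definition}
The \emph{word variables} of $S$ are $w_X$ for each variable $X$, $s_{e,i}$ for each constructor equation $e$ and each of its argument places $i$, and the \emph{basic} variables $\mathbf 1$ and $c_A$, where $A$ is a label. The \emph{word equations} are
\begin{align*}
w_X&=c_A\,w_Y&&\text{for each }X\ueq A\times Y,\\
w_{X_i}&=w_X\,s_{e,i}&&\text{for each }e\colon X\ueq g(X_1,\dots,X_r)\text{ and each }i,\\
w_X&=\mathbf 1\,w_Y&&\text{for each }X\ueq Y,\\
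s_{e,i}&=\mathbf 1\,s_{e_K,i}&&\text{for each $e$ belonging to $K$ and each }i.
\end{align*}
The last two kinds are \emph{identities}. A \emph{solution} assigns words, over any alphabet, so that all the equations hold, $\mathbf 1$ is empty, and each $c_A$ is a single letter.
\end{definition}

Let $\W(K)$ consist of the $w_X$ with $X\in K$ and the $s_{e,i}$ for which argument $i$ of $e$ is in $K$. Every word equation has the form $W=UV$ with $W,V\in\W(K)$ for some $K$, and we call it an equation \emph{of} $K$. Here $U$ is basic, or is $w_X$ with $X$ in a parent of $K$. Joining $W$ to $V$ for each such equation gives a graph on $\W(K)$, which is connected by the definition of $\sim$.

We now define a length $\ell(W)$ and a word $\val(W)$ of that length over the labels. The word $\val(\mathbf 1)$ is empty, and $\val(c_A)=A$. Treat the classes with parents first. By connectedness, the conditions $\ell(W)=\ell(U)+\ell(V)$ for the equations of $K$ determine $\ell$ on $\W(K)$ up to an additive constant, unless:
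\begin{itemize}
\item[(E3)] These conditions have no integer solution.
\end{itemize}
Choose the constant so that the least length is $0$. Take a spanning tree rooted at a variable $Z_K$ of length $0$, and let $\val(Z_K)$ be empty. Move outwards from the root. At a tree edge $W=UV$:
\begin{itemize}
\item if $V$ is reached first, put $\val(W)=\val(U)\val(V)$ (a \emph{concatenation step});
\item if $W$ is reached first, let $\val(V)$ be the suffix of $\val(W)$ of length $\ell(V)$ (a \emph{suffix step}).
\end{itemize}
The root and the tree are chosen by a fixed rule from the equations and lengths of $K$. The last error condition is:
\begin{itemize}
\item[(E4)] $\ell(w_X)>0$ for some equation $X\ueq f(X_1,\dots,X_r)$ with $f$ free.
\end{itemize}
We call $S$ \emph{regular} if none of (E1)--(E4) occurs. The lengths and the list of steps can be computed from the classes in time $\Oh(n)$. The words themselves are never written out.

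Treating $K$ multiplies the largest length so far, taken to be at least $1$, by at most $|\W(K)|$. Since $\sum_K|\W(K)|\le2n$, all lengths are at most $4^n$.

\subsection{Failure Conditions and Solved Forms}\label{sec:fail}
The candidate $\val$ need not be a solution. However, every solution extends an image of it.

\begin{lemma}\label{lem:min}
Assume that (E1) and (E2) do not occur. Let $u$ be a solution, and put $h(A)=u(c_A)$. Then (E3) does not occur, and $h\circ\val$ is a solution. Moreover, there are words $z_K$ such that
\[ u(w_X)=h(\val(w_X))\,z_K,\qquad z_J\,u(s_{e,i})=h(\val(s_{e,i}))\,z_K \]
for all $w_X,s_{e,i}\in\W(K)$, where $J$ is the class to which $e$ belongs.
\end{lemma}

\begin{proof}
Assume the claims for the parents of $K$. On $\W(K)$ put $\bar u(w_X)=u(w_X)$ and $\bar u(s_{e,i})=z_Ju(s_{e,i})$. Every equation $W=UV$ of $K$ then gives
\begin{equation}\label{eq:bar}
\bar u(W)=h(\val(U))\,\bar u(V).
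\end{equation}
So the lengths $|\bar u(W)|$ satisfy the length conditions of $K$, and (E3) does not occur. Put $z_K=\bar u(Z_K)$. Induction along the spanning tree, using~\eqref{eq:bar}, gives $\bar u(W)=h(\val(W))z_K$ for all $W\in\W(K)$. Cancelling $z_K$ in~\eqref{eq:bar} shows that $h\circ\val$ satisfies the equations of $K$.
\end{proof}

For a label $B$, let $\E(B)$ consist of $w_B$ and all $s_{e,i}$ such that $e$ belongs to a class reachable, in zero or more steps, from the class of $B$. A label $A$ is \emph{below} $B$ if it occurs in $\val(W)$ for some $W\in\E(B)$. We regard a substitution as a map into $\T$, and also apply it to words of labels letter by letter.

\begin{lemma}\label{lem:unifier}
Let $\theta$ be a unifier of $S$. Then $S$ is regular, and $W\mapsto\val(W)\theta$ is a solution. There are elements $t_K\in\T$ with
\begin{align}
X\theta&=\val(w_X)\theta\cdot t_K&&(X\in K),\label{eq:var}\\
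t_K&=g\bigl(\val(s_{e,1})\theta\cdot t_{K_1},\dots,\val(s_{e,r})\theta\cdot t_{K_r}\bigr)&&(e=e_K),\label{eq:core}
\end{align}
where $g$ is the constructor of $e_K$ and $K_1,\dots,K_r$ are the classes of its arguments. If $A$ is below $B$, then $|A\theta|<|B\theta|$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:terms}, $\kappa(X\theta)$ has the same value $\kappa_K$ for all $X\in K$. If an equation $e$ with constructor $g$ belongs to $K$, then $\kappa_K=g(k_1,\dots,k_r)$ and $\kappa(k_i)=\kappa_{K_i}$. This excludes (E1). It excludes (E2) because $|\kappa_{K_i}|<|\kappa_K|$.

By the same lemma, $u(c_A)=A\theta$, $u(w_X)=\omega(X\theta)$ and $u(s_{e,i})=\omega(k_i)$ define a solution. Apply Lemma~\ref{lem:min}. For $X\ueq f(\dots)$ with $f$ free and $X\in K$, the word $u(w_X)$ is empty. So (E4) does not occur, and $z_K$ is empty.

Put $t_K=z_K\cdot\kappa_K$. Then~\eqref{eq:var} holds. Also $t_K=g(z_K\cdot k_1,\dots,z_K\cdot k_r)$, since $g$ is $+$ or $z_K$ is empty. As $z_K\cdot k_i=(z_Ku(s_{e,i}))\cdot\kappa_{K_i}$, Lemma~\ref{lem:min} gives~\eqref{eq:core}. The last claim follows from~\eqref{eq:var}, \eqref{eq:core} and Lemma~\ref{lem:terms}(2).
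\end{proof}

\begin{lemma}\label{lem:solved}
Let $S$ be regular, and let $\approx$ be an equivalence on labels generated by some equations $A\ueq B$ of $S$. Assume that $\val(W)\approx\val(U)\val(V)$ for every word equation $W=UV$, and that ``below'' induces an acyclic relation on the $\approx$-classes. Then $S$ has a most general unifier $\sigma$. The element $X\sigma$ is a sum if and only if an equation with constructor $+$ belongs to the class of $X$.
\end{lemma}

\begin{proof}
Let $\hat A$ be a fixed representative of the $\approx$-class of $A$. If no constructor equation belongs to $K$, let $t_K$ be a fresh variable. Define the other $t_K$ and all $X\sigma$ by~\eqref{eq:var} and~\eqref{eq:core}, reading each letter $A$ as $h(A)=\hat A\sigma$. This recursion is well founded: the class graph is acyclic, and evaluating $\hat A\sigma$ calls $h$ only on labels below $\hat A$.

The map $h\circ\val$ is a solution. Hence $\sigma$ satisfies each equation $X\ueq Y$, and in particular $A\sigma=h(A)$ for all labels. It follows that $\sigma$ satisfies each equation $X\ueq A\times Y$. For $e\colon X\ueq g(X_1,\dots,X_r)$, either $g$ is $+$ or $\val(w_X)$ is empty. So $X\sigma$ is $g$ applied to the elements $h(\val(w_X)\val(s_{e,i}))\cdot t_{K_i}=X_i\sigma$. Thus $\sigma$ is a unifier.

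Let $\theta$ be any unifier. Let $\tau$ send each fresh variable $t_K$ to the element $t_K$ that Lemma~\ref{lem:unifier} gives for $\theta$. Since $A\theta=\hat A\theta$, induction along the recursion shows $X\sigma\tau=X\theta$ for all variables $X$ of $S$. The last claim follows from Lemma~\ref{lem:terms}(1).
\end{proof}

\subsection{Label Variables and Cuts}\label{sec:cuts}
These lemmas suggest passing all word equations to the store, adding the resulting equations between labels to $S$, and repeating. But $\val$ can change each time, so this may use $\Theta(n^2)$ store operations. We will instead check the equations from left to right, and only in places that cannot change later. In this subsection $S$ is regular and $\approx$ is any equivalence on labels.

\begin{definition}
A \emph{cut} assigns an integer $0\le\lambda(W)\le\ell(W)$ to each word variable so that, for each word equation $W=UV$,
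\begin{equation}\label{eq:cut}
\lambda(W)=\begin{cases}\lambda(U)&\text{if }\lambda(V)=0,\\ \ell(U)+\lambda(V)&\text{if }\lambda(V)>0.\end{cases}
\end{equation}
Let $\pre(W)$ be the prefix of $\val(W)$ of length $\lambda(W)$. The cut is \emph{verified} if, for each word equation, $\pre(W)\approx\pre(U)$ in the first case and $\pre(W)\approx\val(U)\pre(V)$ in the second.
\end{definition}

Thus a cut is verified when each equation holds modulo $\approx$ on its first $\lambda(W)$ letters.

\begin{lemma}\label{lem:cuts}
Let $\lambda$ be a cut.
\begin{enumerate}
\item If $\mu$ is a cut, so is $\max(\lambda,\mu)$.
\item If $\lambda(c_A)=1$, then every occurrence of $A$ in any $\val(W)$ lies in $\pre(W)$.
\item Let $\lambda$ be verified, and let $F$ be a union of $\approx$-classes with $\lambda(c_A)=1$ for all $A\in F$. Let $h_F$ send each label in $F$ to its $\approx$-class, and all other labels to one new symbol. Then $h_F\circ\val$ is a solution.
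\end{enumerate}
\end{lemma}

\begin{proof}
(1) Condition~\eqref{eq:cut} is clear if $\lambda(V)$ and $\mu(V)$ are both zero or both positive. If $\lambda(V)=0<\mu(V)$, then $\lambda(W)\le\ell(U)<\mu(W)$, and it holds again. The remaining case is symmetric.

(2) We use induction on the steps defining $\val$. The claim is clear for basic variables and roots. If it holds for $U$ and $V$, then by~\eqref{eq:cut} all occurrences of $A$ in $\val(U)\val(V)$ are among the first $\lambda(W)$ letters. This settles concatenation steps. For suffix steps, use $\lambda(W)\le\ell(U)+\lambda(V)$.

(3) The two sides of an equation agree under $h_F$ on the first $\lambda(W)$ letters. By (2) and its proof, neither side has a letter of $F$ after that.
\end{proof}

Let $F$ be a set of labels, called \emph{finished}. A class is \emph{open} if it is reachable from the class of a label outside $F$, and \emph{frozen} otherwise. Parents of frozen classes are frozen. A word variable is \emph{exposed} if it lies in $\E(B)$ for some label $B\notin F$. In particular, $s_{e,i}$ is exposed exactly when $e$ belongs to an open class. This gives:
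\begin{equation}\label{eq:frozen}
\text{if $W=UV$ and $V$ is not exposed, then $U$ is basic or lies in $\W(J)$ with $J$ frozen.}
\end{equation}

\begin{lemma}\label{lem:extend}
Let $S'$ arise from $S$ by adding equations between labels outside $F$, and assume that $S'$ is regular too.
\begin{enumerate}
\item The two systems have the same frozen classes and the same exposed variables. A frozen class has the same word equations and the same values in both.
\item A cut $\lambda$ of $S$ that vanishes on the exposed variables is a cut of $S'$.
\item If this cut is verified for $S$, it is verified for $S'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Primes refer to $S'$.

(1) Let $O$ be the union of the open classes of $S$. The partition into $O$ and the frozen classes satisfies the conditions defining $\sim'$. So $\sim'$ arises from $\sim$ by merging classes inside $O$. No edge of the class graph leaves $O$, so the union of the open classes is still $O$. Hence the exposed variables are unchanged. Every word equation present in only one of the systems is an identity between exposed variables, and is an equation of an open class. Since parents of frozen classes are frozen, their lengths and values are unchanged.

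(2) The lengths $\ell'$ give a solution of the word equations of $S$ over a one-letter alphabet. By Lemma~\ref{lem:min}, $\ell'(w_X)\ge\ell(w_X)$ for all $X$. If $e\colon X\ueq g(X_1,\dots,X_r)$ belongs to a frozen class, then
\[ \ell'(s_{e,i})=\ell'(w_{X_i})-\ell(w_X)\ge\ell(s_{e,i}). \]
All other $s_{e,i}$ are exposed, so $\lambda\le\ell'$. The new identities satisfy~\eqref{eq:cut} with all values zero. In an old equation, $\lambda(V)>0$ implies $\val'(U)=\val(U)$ by~\eqref{eq:frozen} and (1). So~\eqref{eq:cut} still holds.

(3) By the same observations, every word equation of $S'$ satisfies
\begin{equation}\label{eq:old}
\pre(W)\approx\pre(U)\ \text{ if }\lambda(V)=0,\qquad \pre(W)\approx\val'(U)\pre(V)\ \text{ if }\lambda(V)>0.
\end{equation}
It therefore suffices to show $\pre'(W)\approx\pre(W)$ for all $W$. We use induction on the steps defining $\val'$. Basic variables are unchanged, and at a root both words are empty. At a concatenation step, $\pre'(W)$ is $\pre'(U)$ or $\val'(U)\pre'(V)$, and~\eqref{eq:old} applies. At a suffix step there is nothing to prove if $\lambda(V)=0$. Otherwise $\pre'(V)$ consists of the last $\lambda(V)$ letters of $\pre'(W)\approx\pre(W)$, and~\eqref{eq:old} applies again.
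\end{proof}

Next we show that a verified cut can be advanced cheaply. Let $\lambda\le\lambda'$ be cuts. A word equation $W=UV$ that is not an identity is \emph{crossed} if $\lambda(V)=0<\lambda'(V)$. A label $A$ is \emph{passed} if $\lambda(c_A)<\lambda'(c_A)$. We say that a call of \op{Equate} is \emph{aligned} if its arguments are equal to the factors of $\val(W)$ and $\val(U)\val(V)$ on one interval, for some word equation $W=UV$.

\begin{lemma}\label{lem:sweep}
Let $\approx$ be the equivalence of the store. Let $\lambda\le\lambda'$ be cuts, where $\lambda$ is verified and $\lambda'$ vanishes on the exposed variables. Assume that handles are available for all labels and for all values of frozen classes. Let $q$ be the number of crossed equations plus the number of passed labels. Then $\lambda'$ can be made verified with $\Oh(q)$ store operations and $\Oh(n\log n)$ further time. All calls of \op{Equate} are aligned.
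\end{lemma}

\begin{proof}
Let $\pc(W)$ be the part of $\val(W)$ between the two cuts. Since $\lambda$ is verified, each equation $W=UV$ requires exactly one of the following.
\begin{enumerate}
\item[(a)] $\pc(W)\approx\pc(V)$, if it is an identity or $\lambda(V)>0$.
\item[(b)] $\pc(W)\approx\pc(U)$, if it is not an identity and $\lambda'(V)=0$.
\item[(c)] $\pc(W)\approx y\,\pc(V)$, if it is crossed. Here $y$ is $\val(U)$ without its first $\lambda(U)$ letters.
\end{enumerate}
In case (c), a handle for $y$ is available by~\eqref{eq:frozen}.

Compute a handle for every nonempty piece by following the steps defining $\val$. Among basic variables and roots, only the $c_A$ with $A$ passed have nonempty pieces. A step of type (a) or (b) gives an empty piece or an exact copy of an earlier piece, and we reuse its handle. A step of type (c) needs one \op{Concat}, or the suffix of a known handle. So at most $q$ distinct handles appear.

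Each requirement (c) is met by one \op{Concat} and one \op{Equate}. The requirements (a) and (b) between nonempty pieces form a graph on at most $q$ handles. Call \op{Equate} on the edges of a spanning forest of this graph. The other requirements then hold by transitivity.
\end{proof}

\subsection{Algorithm Presentation}\label{sec:alg}
The algorithm finishes the labels from the top down. Before it finishes a label, it finishes those above it, and it keeps the waiting labels on a stack. This order is borrowed from the linear unification algorithm of Paterson and Wegman~\cite{PW}. To finish a label, the algorithm advances the cut past its last occurrence in every word.

\begin{algo}[General one-sided distributive unification]\label{alg:main}
The input is a system $S$ in standard form. Store every label as a one-letter word, and let $\approx$ denote the current equivalence of the store. Start with $F=\emptyset$, $\lambda=0$ and an empty stack. Repeat the following \emph{round}.

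\smallskip\noindent\textbf{(1: Generate data structures)}
For each union of labels $A,B$ reported in the previous round, add $A\ueq B$ to $S$. Compute the classes, the lengths and the steps defining $\val$.

\smallskip\noindent\textbf{(2: Check for errors)}
Fail if $S$ is not regular, or if two entries of the stack are $\approx$-equivalent.

\smallskip\noindent\textbf{(3: Store the frozen classes)}
Take the frozen classes that have not yet been stored, parents first. For each of them, obtain handles for its values by following their defining steps, and equate the two sides of each of its word equations. If $\approx$ has grown, end the round. Otherwise, if all labels are in $F$, exit with success.

\smallskip\noindent\textbf{(4: Select a label)}
If the stack is empty, push a label outside $F$. Let $A$ be the top entry. Let $\mu(W)$ be the length of the shortest prefix of $\val(W)$ that contains all its letters equivalent to $A$. If $\mu(W)>0$ for some $W\in\E(B)$ with $B\notin F$, push one such $B$ and end the round.

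\smallskip\noindent\textbf{(5: Compare last occurrences)}
If $\mu$ violates~\eqref{eq:cut} at some equation $W=UV$, let $j$ be the larger of the two sides of~\eqref{eq:cut}. Equate the $j$th letter of $\val(W)$ with the $j$th letter of $\val(U)\val(V)$, and end the round.

\smallskip\noindent\textbf{(6: Advance the cut)}
Apply Lemma~\ref{lem:sweep} with $\lambda'=\max(\lambda,\mu)$, and replace $\lambda$ by $\lambda'$. If $\approx$ has not grown, add the $\approx$-class of $A$ to $F$ and pop $A$.
\end{algo}

In Step 5, the two sides of~\eqref{eq:cut} give the place of the last letter equivalent to $A$ in $\val(W)$ and in $\val(U)\val(V)$, or $0$ if there is none. So exactly one of the two equated letters is equivalent to $A$, and $\approx$ grows.

\subsection{Correctness}

\begin{lemma}\label{lem:inv}
After Step 1 of every round, (I1) and (I2) hold. If $S$ is regular, so do (I3) and (I4).
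\begin{itemize}
\item[(I1)] $S$ has the same unifiers as the input, and $\approx$ is generated by the added equations.
\item[(I2)] $F$ is a union of $\approx$-classes and contains no stack entry. Under every unifier, the sizes of the stack entries increase strictly from bottom to top.
\item[(I3)] $\lambda$ is a verified cut that vanishes on the exposed variables, and $\lambda(c_A)=1$ for all $A\in F$.
\item[(I4)] Every stored class is frozen, its handles give its current values, and its word equations hold modulo $\approx$.
\end{itemize}
Moreover, every union joins labels that are outside $F$ at that time.
\end{lemma}

\begin{proof}
The claims hold in the first round. Consider a round in which they hold and which passes Step 2. If it reaches Step 6, then $\mu$ is a cut that vanishes on the exposed variables, and all frozen classes are stored. By Lemma~\ref{lem:cuts}(1), Lemma~\ref{lem:sweep} applies.

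Every call of \op{Equate} in the round is aligned. Hence, if $h$ is constant on the $\approx$-classes at the start of the round and $h\circ\val$ is a solution, then $h$ is constant on the $\approx$-classes at its end. We use this twice. Taking a unifier for $h$, by Lemma~\ref{lem:unifier}, shows that the new equations preserve (I1). Taking the map $h_F$ of Lemma~\ref{lem:cuts}(3) shows that the new unions involve no label of $F$.

A label $B$ pushed on top of $A$ has a label equivalent to $A$ below it. So $|A\theta|<|B\theta|$ for every unifier $\theta$, by Lemma~\ref{lem:unifier}. When $A$ is finished, no other stack entry is equivalent to it, by Step 2. This proves (I2).

At the end of the round, (I3) and (I4) hold for the current $S$. Indeed, enlarging $F$ only removes exposed variables and freezes classes, and $\mu(c_{A'})=1$ for every $A'\approx A$. Lemma~\ref{lem:extend} carries (I3) and (I4) over to the next round.
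\end{proof}

\begin{lemma}\label{lem:rounds}
If $S$ has $\nu$ labels, there are $\Oh(\nu+1)$ rounds.
\end{lemma}

\begin{proof}
Every round except the last enlarges $\approx$, enlarges $F$, or pushes a label. Each of the first two events happens at most $\nu$ times, so there are at most $\nu$ pops. By Step 2, the stack never has more than $\nu+1$ entries. Hence there are at most $2\nu+1$ pushes.
\end{proof}

\begin{theorem}\label{thm:correct}
If Algorithm~\ref{alg:main} fails, the input is not unifiable. If it succeeds, Lemma~\ref{lem:solved} applies to the final system and gives a most general unifier of the input.
\end{theorem}

\begin{proof}
Failure is correct by (I1), (I2) and Lemma~\ref{lem:unifier}. On success, all classes are frozen and stored, so all word equations hold modulo $\approx$. Since $\approx$ did not grow in the last round, it is generated by equations of $S$.

It remains to prove acyclicity. Let $A$ be below $B$ in the final system. Consider the round in which $A$ entered $F$. Let $F_0$ be the finished set at its start and $\lambda_0$ the cut at its end. Then $\lambda_0(c_A)=1$, and $\lambda_0$ vanishes on the variables exposed with respect to $F_0$. All later equations join labels outside $F_0$. By Lemma~\ref{lem:extend}, $\lambda_0$ is a cut of the final system, and there it vanishes on $\E(B')$ for every $B'\notin F_0$. Lemma~\ref{lem:cuts}(2) now gives $B\in F_0$. So the $\approx$-class of $B$ was finished strictly before that of $A$.
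\end{proof}

\subsection{Complexity}\label{sec:complexity}

\begin{lemma}\label{lem:ops}
Algorithm~\ref{alg:main} performs $\Oh(n)$ store operations in total.
\end{lemma}

\begin{proof}
At most $n$ equations are added, so $S$ always has size $\Oh(n)$. A stored class never changes, so Step 3 uses $\Oh(n)$ operations over all rounds. Step 5 uses at most one per round. The word variables, and the word equations other than identities, are the same in all rounds. Since $\lambda$ never decreases, each such equation is crossed at most once and each label is passed at most once. By Lemma~\ref{lem:sweep}, Step 6 uses $\Oh(n)$ operations over all rounds.
\end{proof}

\begin{theorem}\label{thm:main}
General unification modulo one-sided distributivity is decidable deterministically with $\Oh(n^2\log^6n)$ operations on integers of $\Oh(n)$ bits. Within the same bound, a unifiable problem receives a most general unifier, described in $\Oh(n)$ registers.
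\end{theorem}

\begin{proof}
Apart from the store, a round takes time $\Oh(n\log n)$. Only Steps 4 and 5 need comment. The function $\mu$ is computed along the steps defining $\val$: a concatenation step follows~\eqref{eq:cut}, and a suffix step gives $\mu(V)=\max(0,\mu(W)-\ell(U))$. A suitable $B$ is found by one search of the class graph. A single letter of a value is found by retracing these steps, in time $\Oh(n)$.

Apply Theorem~\ref{thm:store} with $N=4^n$ and $m=\Theta(n)$, as Lemma~\ref{lem:ops} allows. With Lemma~\ref{lem:rounds}, the total time is
\begin{equation}\label{eq:time}
\Oh\bigl((\nu+1)\,n\log n+n\log N\log^6n\bigr)=\Oh(n^2\log^6n).
\end{equation}
Correctness is Theorem~\ref{thm:correct}. The unifier is described by $\approx$, the steps defining $\val$, and the recursion~\eqref{eq:var}--\eqref{eq:core}.
\end{proof}

\section{On Asymmetric Unification and One-Sided Distributivity}\label{sec:asym}

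We orient the axiom as in Section~\ref{sec:prelim}, which is the decomposition considered in~\cite{MMN}.

\begin{definition}[\cite{Erb}]
An \emph{asymmetric unifier} of $\{s_1\aeq t_1,\dots,s_r\aeq t_r\}$ is a $\Delta$-unifier $\theta$ of the equations $s_i\ueq t_i$ such that every term $(t_i{\downarrow})\theta$ is irreducible.
\end{definition}

The normal form of $t_i$ may be large, so we avoid computing it. Let $H(t)$ be the set of variables that occur in $t$ with only $+$ symbols above them. Let $G(t)$ be the union of the sets $H(t')$ over all subterms $a\times t'$ of $t$. The union of the sets $G(t_i)$ is found by a linear-time search.

\begin{lemma}\label{lem:asym}
The term $(t{\downarrow})\theta$ is irreducible if and only if $Y\theta$ is irreducible for every variable $Y$ of $t$, and is not a sum for any $Y\in G(t)$.
\end{lemma}

\begin{proof}
The terms $a\times(u+v)$ and $a\times u+a\times v$ have the same variables. Both have $H=\emptyset$ and $G=G(a)\cup G(u)\cup G(v)\cup H(u)\cup H(v)$. These three sets are determined for any term by its root and by the corresponding sets of its arguments. So rewriting preserves them, and we may assume that $t$ is irreducible. Then $G(t)$ consists of the variables that are right arguments of $\times$. A redex of $t\theta$ either lies inside some $Y\theta$, or comes from a subterm $a\times Y$ of $t$ where $Y\theta$ has root $+$.
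\end{proof}

\begin{theorem}\label{thm:asym}
General asymmetric unification modulo one-sided distributivity is decidable within the bound of Theorem~\ref{thm:main}. For a solvable problem we obtain, in compressed form, an asymmetric unifier of which every other is an instance modulo $\Delta$.
\end{theorem}

\begin{proof}
Run Algorithm~\ref{alg:main} on the symmetric problem, and reject if it fails. Otherwise let $\sigma$ be the most general unifier, taken in normal form. By Lemma~\ref{lem:solved}, the final classes tell us whether $Y\sigma$ is a sum for some $Y\in\bigcup_iG(t_i)$. If not, $\sigma$ is an asymmetric unifier by Lemma~\ref{lem:asym}. If so, the normal form of $Y\theta$ is a sum for every unifier $\theta$. Then $Y\theta$ is reducible or is a sum, and by Lemma~\ref{lem:asym} there is no asymmetric unifier.
\end{proof}

\begin{example}
The test has to inspect the whole class of a variable. The problem
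\[ \{\,U\aeq V\times W,\quad A\times B\aeq W,\quad B\aeq C+C'\,\} \]
has no asymmetric unifier, because $W\sim B$ forces $W$ to be a sum. No equation says this of $W$ directly, and none of the asymmetric inference rules printed in~\cite{MMN} applies. Our proof does not use those rules.
\end{example}

\section{Conclusions}

We have obtained three results.
\begin{enumerate}
\item Unification modulo one-sided distributivity, with arbitrary free symbols, takes $\Oh(n^2\log^6n)$ arithmetic operations, including the construction of a compressed most general unifier.
\item The same holds for asymmetric unification, which is therefore in polynomial time.
\item Compressed words can be unified online in $\Oh(\log N\log^6m)$ amortized time per operation.
\end{enumerate}
We have not proved that the exponent $2$ is optimal. Theorem~\ref{thm:slp} shows only that lowering it would give a faster deterministic test for compressed equality. In bit complexity our bound is nearly cubic, while the test of~\cite{Jez} remains nearly quadratic. It is also open whether the first term of~\eqref{eq:time} can be removed, which would give nearly linear time when the words are short.

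\end{document}
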